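\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MF}{\operatorname{MF}_{\mathrm{bi}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\tev}{\widetilde{\operatorname{ev}}}
\newcommand{\tcoev}{\widetilde{\operatorname{coev}}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fa}{\mathfrak a}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
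\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Fusion categories of defects in ADE Landau-Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite, possibly non-invertible, symmetry of a topological Landau-Ginzburg model is a fusion category of defects, i.\,e.~of matrix bi-factorisations. For the potential $x^h$ one such category is known from $\mathcal N=2$ minimal conformal field theory. We classify all of them, for every simple singularity of Coxeter number $h\geq3$. There are exactly $\varphi(h)/2$ maximal ones, they are Galois conjugate to one another, and every monoidal functor from a fusion category to the defect category factors through one of them. No grading, unitarity or bound on the rank is assumed. We also show that no choice of pivotal structure removes the phases by which the Landau-Ginzburg and conformal defect actions differ.
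\end{abstract}

\tableofcontents

\section{Introduction and summary}

A topological defect line acts on the fields and boundary conditions of a two-dimensional theory much as a symmetry does, but it need not have an inverse. The role of a finite symmetry group is then played by a fusion category of defects. One of the first questions about a given theory is which fusion categories occur in it.

In a B-twisted Landau-Ginzburg model with potential $W$, the defects are the matrix factorisations of $W(x)-W(x')$ \cite{BR}, and they form a monoidal category $\MF(W)$ \cite{CR1}. Carqueville and Runkel \cite{CR2} proved that this category is rigid and pivotal for $W=x^h$. They used the duality to let defects act on bulk fields, and found that the rank-one defects $P_S$ with consecutive index sets act like the topological defects of the $\mathcal N=2$ minimal model, up to phases. Carqueville and Murfet \cite{CM} later constructed the duality for all potentials.

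The comparison with conformal field theory has since been refined. The $P_S$ with consecutive $S$ span a subcategory $\cP_h$, and its R-charge zero part is tensor equivalent to the Neveu-Schwarz category of the minimal model. This is due to Davydov, Ros Camacho and Runkel for odd $h$ \cite{DRR}, and to Ros Camacho and Wasserman for all $h$ \cite{RW}. The orbifold equivalences of \cite{CRR} carry $\cP_h$ to a subcategory $\cP_W\subset\MF(W)$ for each simple singularity $W$ of Coxeter number $h$. For a recent application to renormalisation group flows see \cite{AGN}.

These results construct one finite symmetry, together with its conjugates $\cP_W^\sigma$ under automorphisms $\sigma$ of the field $\C$. They do not say what else is contained in $\MF(W)$. This category is far from semisimple, and for $W=x^h$ with $h\geq4$ it has continuous families of indecomposable objects. Our main result is that it contains no further finite symmetries.

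Call a full subcategory of $\MF(W)$ \textsl{rational} if it contains the unit, is closed under sums, summands, fusion and duals, and has finitely many indecomposable objects, all of invertible quantum dimension. Write $\eta=\mathrm e^{2\pi\mathrm i/h}$, and let $\varphi$ be Euler's function.

\begin{theorem}\label{main}
Let $W$ be a simple singularity with Coxeter number $h\geq3$.
\begin{enumerate}
\item[(i)] Every rational subcategory of $\MF(W)$ is contained in $\cP_W^\sigma$ for some $\sigma\in\Aut(\C)$.
\item[(ii)] $\cP_W^\sigma=\cP_W^\tau$ iff $\sigma(\eta)=\tau(\eta)^{\pm1}$. Hence there are exactly $\varphi(h)/2$ maximal rational subcategories.
\item[(iii)] Every $\C$-linear monoidal functor from a fusion category to $\MF(W)$ is monoidally isomorphic to a functor with values in the R-charge zero part of some $\cP_W^\sigma$, which is a fusion category. In particular a given fusion category has only finitely many such functors up to isomorphism.
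\end{enumerate}
\end{theorem}

For $W=x^h$ this says that a matrix bi-factorisation, of any rank, belongs to a finite symmetry iff it is a direct sum of defects $P_{\{a,a+m,\dots,a+lm\}}$ with a common step $m$ coprime to $h$. Along the way we obtain the following.
\begin{itemize}
\item Rational defects automatically preserve the R-symmetry (proposition~\ref{graded}), and their junction fields of charge zero are determined by the action on boundary conditions (proposition~\ref{lifting}).
\item The constant terms of quantum dimensions are the same for all pivotal structures on $\MF(W)$ (proposition~\ref{pivotal}). Thus the pivotal structure of the conformal field theory does not extend from $\cP_h$ to $\MF(x^h)$, a point left open in \cite[sec.~3.4]{CR2}.
\end{itemize}

Let us outline the proof and its sources. Ocneanu rigidity \cite{ENO} first produces the grading. A rational subcategory then acts on the boundary conditions, whose endomorphism algebra is a preprojective algebra of Dynkin type. As in the work of Etingof, Kinser and Walton on path algebras \cite{EKW}, the arrows of the quiver form an object of the dual tensor category. The eigenvalue analysis of Etingof and Ostrik \cite{EO}, applied to the summands of this object, singles out $\sigma$. The way in which Coxeter diagrams constrain these summands is familiar from \cite{EH}. After conjugating by $\sigma^{-1}$, every indecomposable defect in the subcategory saturates an elementary inequality, and this forces it into $\cP_W$.

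Section~\ref{sec2} treats quantum dimensions and rational subcategories, section~\ref{sec3} constructs the grading, and section~\ref{sec4} studies the action on boundary conditions. In section~\ref{sec5} we prove theorem~\ref{main} and compare with conformal field theory. Section~\ref{sec6} is a short discussion, and four technical arguments are collected in the appendix.

\section{Quantum dimensions and rational subcategories}\label{sec2}

\subsection{Preliminaries}\label{prelim}

Throughout, $h\geq3$ and $W$ is one of the potentials
\[
\begin{array}{c|ccccc}
\text{type }\Gamma& A_{h-1}&D_{h/2+1}&E_6&E_7&E_8\\ \hline
W& V_h=x_1^h+x_2^2&x_1^{h/2}+x_1x_2^2&x_1^3+x_2^4&x_1^3+x_1x_2^3&x_1^3+x_2^5\\
h& h\geq3&h\geq6\text{ even}&12&18&30
\end{array}
\]
A \textsl{defect} from $V$ to $W$ is a matrix factorisation of $W(x)-V(x')$ which is, up to homotopy, a summand of one of finite rank. Equivalently, it is a finite-rank factorisation over the power series ring \cite{Dy}. Morphisms are taken up to homotopy, and are even unless stated otherwise. Morphism spaces are finite-dimensional, and the Krull-Schmidt theorem holds. We write $T$ for the shift and $I$ for the unit. The algebra $\End(I)$ is the Jacobi ring, and $I$ has no odd endomorphisms \cite{Dy}.

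By Kn\"orrer periodicity \cite{Kn}, the external product with the unit defect of $z^2$ is a monoidal equivalence $\MF(W)\simeq\MF(W+z^2)$. In particular we identify $\MF(V_h)$ with $\MF(x^h)$, and the number of variables plays no role in theorem~\ref{main}.

Defects between two-variable potentials form a pivotal bicategory \cite{CM}. So each defect $X$ has a two-sided adjoint $X^\vee$, and each $f\in\End(X)$ has traces $\tr_l(f)$ and $\tr_r(f)$ in the two Jacobi rings. We write $\tr^0_{l/r}(f)\in\C$ for their constant terms, and set
\[
\dim^0_{l/r}(X)=\tr^0_{l/r}(1_X)\,,\qquad \dim^0=\dim^0_l\,.
\]
A quantum dimension is invertible iff its constant term is non-zero.

We scale R-charges by $h$ and call the result the \textsl{degree}. Thus $W$ has degree $2h$, and the twisted differential of a graded factorisation has degree $h$. Degrees are real numbers, and $X\{s\}$ is $X$ with all degrees raised by $s$. Morphism spaces between graded objects are graded. For a graded defect between potentials with the same $h$, the adjoint can be graded so that all four adjunction maps have degree zero. The defect operators $\mathcal D_{l/r}$ on bulk fields then preserve degrees \cite{CR2,CRR}.

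Suppose that $X$ is graded and that its indecomposable summands $X_a$ have been given gradings. Then $X$ is isomorphic, in degree zero, to a sum of objects $X_a\{s\}$. Indeed, endomorphisms of $X_a$ of non-zero degree are nilpotent. So the composition pairing $\Hom(X,X_a)\times\Hom(X_a,X)\to\End(X_a)/\mathrm{rad}=\C$ has degree zero, and one may split off the summands using homogeneous maps. The same holds for boundary conditions.

For $S\subset\Z_h$ let $P_S$ be the rank-one factorisation of $x^h-y^h$ with $d_1=p_S=\prod_{k\in S}(x-\eta^ky)$. Let $\cP_h$ be the full subcategory of direct sums of the $P_S$ for which $S$ is an interval $\{a,\dots,a+l\}$, $0\leq l\leq h-2$. It is closed under fusion, duals and $T$ \cite{BR,DRR}.

Finally, \cite[thm.~1.5, cor.~1.7, sec.~2.3]{CRR} provides a graded defect $J$ from $V_h$ to $W$, with $\dim_l(J),\dim_r(J)\in\C^\times$, such that
\begin{equation}\label{monoid}
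J^\vee\otimes J\cong\bigoplus_l P_{\{-l,\dots,l\}}\,.
\end{equation}
Here $l$ runs over $\{0\}$, $\{0,\frac h2-1\}$, $\{0,3\}$, $\{0,4,8\}$, $\{0,5,9,14\}$ in types $A$, $D$, $E_6$, $E_7$, $E_8$, respectively. In type $A$ one takes $J=I$, and appendix~\ref{appD} checks \eqref{monoid} for the whole $D$-series. As the dimensions are invertible, $I$ is a summand of $J\otimes J^\vee$. We put $\gamma=\dim_l(J)\dim_r(J)$.

\subsection{Traces and pivotal structures}

An object $X\in\MF(x^h)$ is the stabilisation of a maximal Cohen-Macaulay module $U$ over $\C[[x,y]]/(x^h-y^h)$ without free summands, and morphisms lift to module maps \cite{Yo}. The module $U$ is free over $\C[[y]]$, and $x$ acts on it by a matrix $\xi(y)$ with $\xi^h=y^h$. Over $\C((y))$ we can therefore write $\xi=y\sum_{k\in\Z_h}\eta^ke_k$ with orthogonal projectors $e_k$. Let $n_k$ be the rank of $e_k$.

\begin{lemma}\label{traces}
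\begin{enumerate}
\item[(i)] For $X\in\MF(x^h)$ we have $\dim^0_l(X)=\sum_kn_k\eta^k$ and $\dim^0_r(X)=\sum_kn_k\eta^{-k}$.
\item[(ii)] For all defects among $V_h$ and $W$, nilpotent endomorphisms have $\tr^0_{l}=\tr^0_r=0$. The numbers $\dim^0_{l/r}$ are multiplicative, and $\dim^0_l(X)=0$ iff $\dim^0_r(X)=0$.
\item[(iii)] For $X\in\MF(W)$, the numbers $\dim^0_l(X)$ and $\dim^0_r(X)$ are complex conjugate elements of $\Q(\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $X\in\MF(x^h)$ by $d_1=x-\xi$ and $d_0=\sum_{j=0}^{h-1}x^{h-1-j}\xi^j$, and let $f\in\End(U)$. By \cite{CM},
\[
\tr_l(f)=\pm\operatorname{Res}\left[\frac{\operatorname{str}(f\,\partial_xd_X\,\partial_yd_X)\,\mathrm dx}{hx^{h-1}}\right]
\]
with a universal sign, which is fixed by $\dim_l(I)=1$. The supertrace equals $\tr(f\partial_yd_0)+\tr(f\,\partial_xd_0\,\xi')$, and its coefficient of $x^{h-2}$ is $h\tr(f\xi')$. Since $f$ commutes with $e_k$ and $e_ke_k'e_k=0$, we have $\tr(fe_k')=0$. Hence
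\[
\tr_l(f)=\tr(f\xi')=\sum_k\eta^k\tr(fe_k)\,.
\]
Taking $f=1$, and exchanging $x$ and $y$ for the right trace, gives (i).

If $f$ is nilpotent in $\MF(x^h)$, then a power of $f$ factors through a free module. As $U$ has no free summand, that power maps $U$ into $(x,y)U$. So $f$ is nilpotent modulo $y$, its eigenvalues have positive valuation, and $\tr_l^0(f)=0$. The right trace is treated in the same way.

In general we have $\tr_l(1_{J^\vee}\otimes f)=\dim_l(J^\vee)\tr_l(f)$ and $\tr_l(f\otimes1_J)=\mathcal D_l(J)(\tr_lf)$, and similarly for right traces. The operators $\mathcal D_{l/r}(J)$ preserve degrees. Hence composing with $J$ or $J^\vee$ multiplies $\tr^0_l$ and $\tr^0_r$ by non-zero constants. This reduces the first and last claim of (ii) to the case of $x^h$. Multiplicativity follows, since a bulk field without constant term is nilpotent.

Lastly, $\dim^0_{l/r}(J^\vee\otimes X\otimes J)=\gamma\dim^0_{l/r}(X)$. By \eqref{monoid} and (i), $\gamma$ is a positive element of $\Q(\eta)$. This gives (iii).
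\end{proof}

\begin{proposition}\label{pivotal}
The numbers $\dim^0_{l/r}(X)$ are the same for all pivotal structures on $\MF(W)$. None of these structures is spherical.
\end{proposition}

\begin{proof}
Two pivotal structures differ by a natural automorphism $u$ of the identity with $u_I=1$. For indecomposable $X$, write $u_X$ as a scalar $\lambda_X$ plus a nilpotent map. If there is a non-zero morphism $X\to Y$ between indecomposables, naturality gives $\lambda_X=\lambda_Y$.

Replacing $V_h$ by $x^h$, we may assume that $W$ has no quadratic terms. Then the stabilised residue field of $W(x)-W(x')$ has a local endomorphism ring, and it has a non-zero morphism to every non-zero object \cite{Dy}. So $\lambda_X=\lambda_I=1$ for all $X$, and the first claim follows from lemma~\ref{traces}(ii). The defect $J\otimes P_{\{1\}}\otimes J^\vee$ has $\dim^0_l=\gamma\eta$ and $\dim^0_r=\gamma\eta^{-1}$, and these differ.
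\end{proof}

\subsection{Rational subcategories}

Call $f:X\to Y$ \textsl{negligible} if $\tr^0_l(gf)=0$ for all $g:Y\to X$. By lemma~\ref{traces}, a morphism between indecomposables is negligible iff it is not invertible or $\dim^0(X)=0$; compare \cite{BC}. So the right trace defines the same ideal. Taking left and right partial traces shows that this ideal is stable under tensoring with arbitrary defects on either side.

In a rational subcategory $\cS$ the negligible morphisms are therefore exactly the radical $\fr$. Thus $\fr$ is a nilpotent tensor ideal, and $\cS/\fr$ is a fusion category. We denote its Frobenius-Perron dimension by $\FP$, and the indecomposable objects of $\cS$ by $X_a$. Adding the objects $TX_a$ keeps $\cS$ rational, so we always assume that $TI\in\cS$.

Suppose that the fusion ring of a fusion category acts by non-negative matrices $N_X$. Summing over simple objects, put
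\begin{equation}\label{E}
E=\frac{\sum_X\FP(X)N_X}{\sum_X\FP(X)^2}\,.
\end{equation}
Then $N_XE=EN_X=\FP(X)E$ \cite[sec.~3.3]{EGNO}. So $E$ is a non-negative idempotent with positive diagonal. The next lemma is a special case of a result of Flor \cite{Fl}.

\begin{lemma}\label{flor}
$E$ is block diagonal, and each block has positive entries and rank one. We call the index sets of the blocks \textsl{orbits}.
\end{lemma}

\begin{proof}
The relation $E_{ij}>0$ is a preorder. Decompose $E$ according to its equivalence classes. The diagonal blocks are positive idempotents, so they have rank one. For distinct classes $p,q$ we have $E_{pq}\geq E_{pp}E_{pq}+E_{pq}E_{qq}$. Multiplying by $E_{pp}$ and $E_{qq}$ gives $E_{pp}E_{pq}E_{qq}\geq2E_{pp}E_{pq}E_{qq}$, and hence $E_{pq}=0$.
\end{proof}

\begin{definition}
$\cP_W\subset\MF(W)$ is the full subcategory of summands of the defects $J\otimes P\otimes J^\vee$ with $P\in\cP_h$.
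\end{definition}

Since $W$ has rational coefficients, applying $\sigma\in\Aut(\C)$ to the coefficients of a factorisation is a semilinear monoidal autoequivalence $X\mapsto X^\sigma$. The residue formula gives $\dim^0_{l/r}(X^\sigma)=\sigma(\dim^0_{l/r}X)$. So conjugates of rational subcategories are rational.

\begin{lemma}\label{examples}
\begin{enumerate}
\item[(i)] $\cP_W$ is rational.
\item[(ii)] If $\cF:\cC\to\MF(W)$ is a $\C$-linear monoidal functor from a fusion category, then the summands of the objects $\cF(X)$ form a rational subcategory.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases finiteness and the closure properties are clear, using \eqref{monoid} for (i). We must exclude a non-zero object $Z$ with $1_Z$ negligible.

In (i), $J^\vee\otimes Z\otimes J$ would be a non-zero object of $\cP_h$ with negligible identity. But the indecomposables of $\cP_h$ have non-zero dimension by lemma~\ref{traces}(i).

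In (ii), let $\cC$ act on the indecomposable summands by left multiplication. Each of them is a summand of some $\cF(X)\otimes I$, so by lemma~\ref{flor} there is only one orbit. Hence $I$ is a summand of some $\cF(X')\otimes Z$. But $1_I$ is not negligible.
\end{proof}

\section{R-charge}\label{sec3}

\subsection{Ocneanu rigidity}

Let $\cF:\cC\to\mathcal E$ be a $\C$-linear monoidal functor. Its Davydov-Yetter $n$-cochains are the natural families $f_{X_1,\dots,X_n}$ of endomorphisms of $\cF(X_1)\otimes\dots\otimes\cF(X_n)$. The $0$-cochains are the endomorphisms of the unit, and
\[
(\partial f)_{X_1,\dots,X_{n+1}}=1\otimes f_{X_2,\dots,X_{n+1}}+\sum_{i=1}^n(-1)^if_{\dots,X_i\otimes X_{i+1},\dots}+(-1)^{n+1}f_{X_1,\dots,X_n}\otimes1\,.
\]

\begin{lemma}\label{DY}
If $\cC$ is a fusion category, then every $n$-cocycle with $n>0$ is a coboundary. If $\mathcal E$ has graded morphism spaces and $\cF$ takes values in degree zero, a homogeneous cocycle has a primitive of the same degree.
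\end{lemma}

For multi-fusion targets this is \cite[thm.~2.27]{ENO}, and abelian targets are treated in \cite{FGSW}. Our targets are not abelian, so appendix~\ref{appDY} recalls the diagrammatic proof in the form we need.

\subsection{Gradings of rational defects}

\begin{proposition}\label{graded}
Let $\cS$ be rational. The $X_a$ admit unique gradings such that each $X_a\otimes X_b$ is isomorphic, in degree zero, to a direct sum of objects $X_c$. With these gradings each $X_a^\vee$ is also isomorphic in degree zero to some $X_c$.
\end{proposition}

\begin{proof}
\textsl{Existence of some grading.} We use the obstruction class of the Euler field, cf.~\cite{Wa}. Let $\mathsf e$ be the Euler vector field in all the variables, so that $\mathsf e(W)=2hW$. For a defect $X$ choose an even operator $\nabla$ on $X$ with $[\nabla,p]=\mathsf e(p)$ for all polynomials $p$, and put
\[
a_X=[\nabla,d_X]-h\,d_X\,.
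\]
This is a closed odd endomorphism whose class does not depend on $\nabla$. For a morphism $f:X\to Y$, the map $[\nabla,f]$ is a homotopy between $a_Yf$ and $fa_X$. Using $\nabla\otimes1+1\otimes\nabla$ on a tensor product gives $a_{X\otimes Y}=a_X\otimes1+1\otimes a_Y$.

Let $\fa$ be the span of all odd morphisms $g\circ(1\otimes a_Z\otimes1)\circ f$ formed within $\cS$, and let $\fa'=\fr\fa+\fa\fr$. Consider the monoidal category $\mathcal E$ with the objects of $\cS$ and with morphisms $\cS/\fr\oplus\fa/\fa'$, where any product of two elements of $\fa/\fa'$ is zero. The class of $a$ is a $1$-cocycle for the inclusion $\cS/\fr\to\mathcal E$. By lemma~\ref{DY} it is the coboundary of an element of $(\fa/\fa')(I,I)$. This space is zero because $I$ has no odd endomorphisms. Hence $\fa=\fr\fa+\fa\fr$, and $\fa=0$ since $\fr$ is nilpotent.

Now take a finite-rank model of $X\in\cS$ over the power series ring. As $a_X$ is exact, we can modify $\nabla$ so that $[\nabla,d_X]=h\,d_X$. Consider the semisimple part of $\nabla$, defined on the quotients by powers of the maximal ideal. It satisfies the same commutation relations with polynomials and with $d_X$. In a basis of its eigenvectors the entries of $d_X$ are homogeneous polynomials, and the real parts of the eigenvalues define a grading.

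\textsl{Normalisation.} Grade the $X_a$ arbitrarily. For a graded object $X\cong\bigoplus X_a\{s\}$, let $b_X$ act as $s$ on the summand $X_a\{s\}$. Modulo $\fr$, a morphism $f:X\to Y$ of degree $p$ satisfies $b_Yf-fb_X=pf$. Therefore
\[
c_{X,Y}=b_{X\otimes Y}-b_X\otimes1-1\otimes b_Y
\]
is natural in $\cS/\fr$. It is a $2$-cocycle for the identity functor, since associators have degree zero. By lemma~\ref{DY} there are scalars $\theta_a$ such that every summand $X_c\{s\}$ of $X_a\otimes X_b$ has $s=\theta_c-\theta_a-\theta_b$. We replace $X_a$ by $X_a\{\operatorname{Re}\theta_a\}$.

Two such systems of gradings differ by shifts $s_a$ with $s_c=s_a+s_b$ whenever $X_c$ occurs in $X_a\otimes X_b$. The largest and smallest $s_a$ must then be zero, which proves uniqueness. From $I\otimes I\cong I\cong TI\otimes TI$ we see that $I$ and $TI$ carry their standard gradings.

Finally, write $X_a^\vee\cong X_c\{s\}$. The coevaluation is a split monomorphism $I\to X_a\otimes X_c\{s\}$ of degree zero, so $s=0$.
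\end{proof}

We write $\cS_0$ for the category of direct sums of these graded objects, with the morphisms of degree zero. It is rigid monoidal, and we call it the \textsl{R-charge zero part} of $\cS$.

\section{Defect action on boundary conditions}\label{sec4}

Throughout this section $\cS$ is a rational subcategory of $\MF(W)$. By Kn\"orrer periodicity it acts on the matrix factorisations of the Kleinian singularity $W+z^2$.

\subsection{Boundary conditions}\label{boundary}

We recall the structure of this category from \cite{Au,CBH,KST}. Its indecomposable objects $M_i$ are labelled by the vertices of the Dynkin diagram $\Gamma$. Put $G=\bigoplus_iM_i$. The $M_i$ can be graded so that $\Pi=\End(G)$ is the preprojective algebra of $\Gamma$, graded by path length. Thus $\Pi$ is generated by the arrows, with one quadratic mesh relation at each vertex, and it lives in degrees $0,\dots,h-2$. The Auslander-Reiten triangles are
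\begin{equation}\label{AR}
M_i\longrightarrow\bigoplus_{j\sim i}M_j\longrightarrow M_i\stackrel{\omega_i}{\longrightarrow}TM_i\,,
\end{equation}
with maps of degrees $1$, $1$ and $h-2$.

We have $TM_i\cong M_{\nu(i)}$ for the Nakayama involution $\nu$. This holds in degree zero: $T$ preserves the degrees of arrows, so a possible shift is independent of $i$, and $T^2=\mathrm{id}$. Let $A$ be the adjacency matrix of $\Gamma$ and $\Sigma$ the permutation matrix of $\nu$. The Hilbert series of the spaces $\Hom(M_i,M_j)$ form the matrix \cite{MOV}
\begin{equation}\label{hilbert}
H(t)=(1+t^h\Sigma)(1-tA+t^2)^{-1}\,.
\end{equation}
Fix a positive eigenvector $v$ of $A$. Its eigenvalue is $2\cos(\pi/h)$.

\subsection{Purity}

\begin{proposition}\label{pure}
For $X\in\cS_0$, the object $X\otimes M_i$ is isomorphic in degree zero to a sum $\bigoplus_jM_j^{\oplus(N_X)_{ji}}$. We have $N_{X^\vee}=N_X^{\mathsf T}$ and $N_Xv=N_X^{\mathsf T}v=\FP(X)v$.
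\end{proposition}

\begin{proof}
Define the matrices $N_X$ by ignoring gradings, and form $E$ as in \eqref{E}. Consider the shifts $s$ for which $M_j\{s\}$ occurs in some $X_a\otimes M_i$. For $j=i$ they form a finite set which is closed under addition, so $s=0$. It follows that for $i,j$ in one orbit there is exactly one such shift, and that it has the form $c_j-c_i$. Hence $\cS_0$ acts without shifts on the objects $M_i\{c_i\}$. Since $TI\in\cS_0$, we have $c_{\nu(i)}=c_i$ and $\Sigma E=E\Sigma=E$. We must show that $c$ is constant on each orbit.

By \eqref{hilbert} the objects $M_i\{c_i\}$ have Hilbert series $H'=(1+t^h\Sigma)K^{-1}$, where
\[
K_{ij}=(1+t^2)\delta_{ij}-A_{ij}\,t^{1+c_j-c_i}
\]
and $K$ commutes with $\Sigma$. Adjunction gives $N_X^{\mathsf T}H'=H'N_{X^\vee}$. Summing over $X$ we get $E^{\mathsf T}H'=H'E$, and so $KE^{\mathsf T}=EK$.

Write the block of $E$ on an orbit $O$ as $r_O\ell_O^{\mathsf T}$, with positive vectors satisfying $\ell_O^{\mathsf T}r_O=1$. Then $K\ell_O=EK\ell_O$, so the restriction of $K\ell_O$ to any orbit $O'$ is proportional to $r_{O'}$. Let $\lambda_i(O,s)$ be the sum of $\ell_j$ over all $j\in O$ with $j\sim i$ and $c_j-c_i=s$. Comparing coefficients of $t^{1+s}$ shows that $\lambda_i(O,s)/r_i$ is independent of $i\in O'$, except possibly when $O'=O$ and $s=\pm1$.

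In the exceptional case we obtain $\ell_i-\lambda_i(O,\pm1)=\kappa_\pm r_i$ for constants $\kappa_\pm$. Multiply by $\ell_i$ and sum over $i\in O$. Both sums $\sum_i\ell_i\lambda_i(O,\pm1)$ run over the same edges, so $\kappa_+=\kappa_-$. Thus $\lambda_i(O,1)=\lambda_i(O,-1)$ for all $i\in O$. If these numbers did not all vanish, we could choose such an $i$ with $c_i$ maximal. It has a neighbour $j\in O$ with $c_j=c_i+1$, and $\lambda_j(O,-1)>0$ contradicts maximality.

So in all cases, whether $\lambda_i(O,s)$ vanishes depends only on the orbit of $i$. Consequently any path in $\Gamma$ starting at $i$ can be imitated from any other vertex in the orbit of $i$, passing through the same orbits with the same increments of $c$. Let $i'$ maximise $c$ on the orbit of $i$. Imitating a path from $i$ to $i'$, starting at $i'$, leads to a vertex of that orbit where $c$ takes the value $2c_{i'}-c_i$. Hence $c_i=c_{i'}$, as required.

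We now have $N_X^{\mathsf T}H=HN_{X^\vee}$ with $H=1+tA+O(t^2)$. So $N_{X^\vee}=N_X^{\mathsf T}$, and $N_X$ commutes with $A$. Therefore $v$ is a common eigenvector of the $N_X$. The eigenvalues form a positive character of the fusion ring, which must be $\FP$.
\end{proof}

\subsection{Junction fields}

Let $\Phi(X)=X\otimes-$, viewed as an endofunctor of the category of direct sums of the $M_i$, with morphisms of all degrees. The following is proved in appendix~\ref{applift}.

\begin{proposition}\label{lifting}
For $X,Y\in\cS_0$ there are no non-zero morphisms $X\to Y$ of negative degree. The morphisms of degree zero correspond bijectively to the natural transformations $\Phi(X)\to\Phi(Y)$ of degree zero.
\end{proposition}

\begin{corollary}\label{fusion}
$\cS_0$ is a fusion category with simple objects $X_a$.
\end{corollary}

\begin{proof}
We show that $\fr$ vanishes in degree zero. Otherwise duality gives a non-zero $f:I\to Y$ in $\fr$ of degree zero, with $Y\in\cS_0$. By proposition~\ref{lifting} some component $f_i:M_i\to Y\otimes M_i$ is non-zero. As it has degree zero, it is a split monomorphism. For an arrow $p:M_j\to M_i$ we get $(1\otimes p)f_j=f_ip\neq0$. Since $\Gamma$ is connected, all components of $f$ are split monomorphisms. The same then holds for every tensor power of $f$. This contradicts the nilpotence of the tensor ideal $\fr$.
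\end{proof}

\subsection{Quantum dimensions up to Galois conjugation}

\begin{proposition}\label{galois}
There is $\sigma\in\Aut(\C)$ with $|\dim^0(X_a)|^2=\sigma\big(\FP(X_a)^2\big)$ for all $a$.
\end{proposition}

\begin{proof}
\textsl{Step 1: the arrow functor.} Let $\cM$ be the semisimple category of direct sums of the $M_i$, with morphisms of degree zero. It is a module category over $\cS_0$, and its indecomposable summands $\cM_O$ correspond to the orbits. Define $Q:\cM\to\cM$ by
\[
\Hom(M,QM')_0=\Hom(M,M')_1\,,
\]
where the subscripts are degrees. The matrix of $Q$ is $A$. Tensoring with $X$ the universal map $QM'\to M'$ of degree one gives maps $c_X:\Phi(X)Q\to Q\Phi(X)$. They are isomorphisms by adjunction, and they make $Q$ an object of the category $\mathcal D$ of module endofunctors of $\cM$.

A natural transformation $\Phi(X)\to\Phi(Y)$ on $\cM$ is natural for morphisms of degree one iff it commutes with $c$. Since $\Pi$ is generated in degree one, proposition~\ref{lifting} gives
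\begin{equation}\label{commutant}
\Hom_{\cS_0}(X,Y)=\{\,\alpha:\Phi(X)\to\Phi(Y)\text{ on }\cM\mid\alpha\text{ commutes with }c\,\}\,.
\end{equation}

\textsl{Step 2: traces.} A linear endofunctor $L$ of $\cM$ is a matrix of vector spaces $L_{ij}=\Hom(M_i,LM_j)_0$, and its double adjoint $L^{**}$ consists of their double duals. Suppose that $g:L\to L^{**}$ acts on $L_{ij}$ by a scalar $p_{ij}\neq0$. Its two traces, closed with $g$ and with $g^{-1}$, are the functions
\begin{equation}\label{twotraces}
j\longmapsto\sum_i\dim(L_{ij})\,p_{ij}\,,\qquad i\longmapsto\sum_j\dim(L_{ij})\,p_{ij}^{-1}\,.
\end{equation}
For every vector $w$ without zero entries, the choice $p_{ij}=w_i/w_j$ is a pivotal structure $\delta^w$ on the endofunctors of $\cM$.

The category $\mathcal D$ is multi-fusion \cite[thm.~2.18]{ENO}. A simple object $L$ maps a single $\cM_{O'}$ to a single $\cM_O$. In $\mathcal D$ there is an isomorphism $L\to L^{**}$, unique up to scale, and its two traces are non-zero constants on $O'$ and $O$. Their product is the squared norm $|L|^2$ \cite[sec.~2]{ENO}. It does not change under taking duals or composing with invertible objects.

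\textsl{Step 3: the summands of $Q$.} Decompose $Q=\bigoplus_eQ_e$ into simple objects of $\mathcal D$, and consider one summand $Q_e:\cM_{O'}\to\cM_O$. Its matrix $A_e$ has entries $0$ or $1$. It defines a bipartite graph $\Gamma_e$ on the disjoint union $O\sqcup O'$. This is a subgraph of the bipartite double $\Gamma\sqcup\Gamma$ of the tree $\Gamma$, so its components are Dynkin diagrams.

The matrix $E$ is the orthogonal projection onto the span of the restrictions $v_O$ of $v$ to the orbits, and it commutes with $A_e$. Hence $A_ev_{O'}=\alpha_ev_O$ and $A_e^{\mathsf T}v_O=\beta_ev_{O'}$ with $\alpha_e,\beta_e>0$. All components of $\Gamma_e$ therefore have the same norm
\[
\rho_e=\sqrt{\alpha_e\beta_e}=2\cos(\pi/n_e)\,,
\]
where $n_e\geq3$ is their Coxeter number.

Choose an isomorphism $g_e:Q_e\to Q_e^{**}$ in $\mathcal D$, scaled so that both its traces equal a number $\kappa$. Then $\kappa^2=|Q_e|^2$. As $\Gamma_e$ is a forest, the scalars of $g_e$ can be written as $p_{ij}=u_i/u'_j$. By \eqref{twotraces}, $(u,u')$ is an eigenvector of $\Gamma_e$ with eigenvalue $\kappa$ and without zero entries. Lemma~\ref{dynkin} shows that $|Q_e|^2$ is a Galois conjugate of $\rho_e^2$.

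\textsl{Step 4: one automorphism works for all summands.} Let $B$ be the compression of $A$ to the orthonormal vectors $v_O/|v_O|$. Its entry $B_{OO'}$ is the sum of the $\rho_e$ with $Q_e:\cM_{O'}\to\cM_O$. The matrix $B$ is symmetric, its graph is connected, and its norm is less than $2$. So each entry contains at most one $\rho_e$. By lemma~\ref{heavy}, $B_{OO'}>1$ holds for at most one unordered pair $\{O,O'\}$. The summands with $\rho_e=1$ have $|Q_e|^2=1$ and impose no condition on $\sigma$.

Suppose that the exceptional pair exists and has $O\neq O'$. It then carries two summands $Q_e:\cM_{O'}\to\cM_O$ and $Q_{\bar e}:\cM_O\to\cM_{O'}$, with $\rho_e=\rho_{\bar e}$. Define a module functor $Q_2$ like $Q$, but with morphisms of degree two. Let $\Omega\in\mathcal D$ be the kernel of the composition map $QQ\to Q_2$. It is spanned by the mesh relations, so $\Omega M_i\cong M_i$ and $\Omega$ is invertible. A mesh relation involves every neighbour of its vertex, so the component $\Omega\to Q_eQ_{\bar e}$ is non-zero. By adjunction and simplicity, $Q_{\bar e}$ is a dual of $Q_e$ composed with $\Omega$. Hence $|Q_{\bar e}|^2=|Q_e|^2$.

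In every case there is thus $\sigma\in\Aut(\C)$ with $|Q_e|^2=\sigma(\rho_e^2)$ for all $e$.

\textsl{Step 5: conclusion.} Put $w=\sigma(v)$. The traces of $\delta^w_{Q_e}$ are the constants $\sigma(\beta_e)$ and $\sigma(\alpha_e)$, whose product is $|Q_e|^2$. After rescaling, $g_e$ has the same two traces. On a forest the sums \eqref{twotraces} determine the $p_{ij}$, as one sees by removing leaves one at a time. So $\delta^w_{Q_e}=g_e$, and $\delta^w_Q:Q\to Q^{**}$ is a morphism in $\mathcal D$.

Identify $\Phi(X)^{**}$ with $\Phi(X^{\vee\vee})$. The module structure of $Q^{**}$ at the object $X^{\vee\vee}$ is $(c_X)^{**}$. Since $\delta^w$ is natural and monoidal, and $\delta^w_Q$ is a module map, we obtain
\[
(\delta^w_Q\otimes\delta^w_{\Phi(X)})\,c_X=(c_X)^{**}\,(\delta^w_{\Phi(X)}\otimes\delta^w_Q)=(\delta^w_Q\otimes1)\,c_{X^{\vee\vee}}\,(\delta^w_{\Phi(X)}\otimes1)\,.
\]
Cancelling $\delta^w_Q$ shows that $\delta^w_{\Phi(X)}$ commutes with $c$. By \eqref{commutant} it comes from an isomorphism $X\to X^{\vee\vee}$ in $\cS_0$.

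For $X=X_a$ this isomorphism is a multiple of the pivotal one. So the product of its two traces is $\dim^0_l(X_a)\dim^0_r(X_a)=|\dim^0(X_a)|^2$. On the other hand, \eqref{twotraces} and proposition~\ref{pure} show that both traces of $\delta^w_{\Phi(X_a)}$ equal $\sigma(\FP(X_a))$.
\end{proof}

\section{Classification}\label{sec5}

\subsection{A bound on quantum dimensions}

For a boundary condition $M=\bigoplus_iM_i^{\oplus k_i}$ put $m_W(M)=\sum_ik_iv_i$. By proposition~\ref{pure},
\begin{equation}\label{mass}
m_W(X\otimes M)=\FP(X)\,m_W(M)
\end{equation}
for every $X$ in a rational subcategory. For $x^h$ we write $m_h$. Here $M_i$ is the stabilisation of $\C[x]/(x^i)$, and we take $v_i=[i]=\sin(\pi i/h)/\sin(\pi/h)$. It is convenient to put $M_h=0$.

\begin{lemma}\label{bound}
Every $Y\in\MF(x^h)$ satisfies $|\dim^0(Y)|\leq m_h(Y\otimes M_1)$. If equality holds, then $Y\in\cP_h$.
\end{lemma}

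\begin{proof}
Let $U,\xi,n_k$ be as in lemma~\ref{traces}. Let $\lambda_1\geq\lambda_2\geq\dots$ be the sizes of the Jordan blocks of the nilpotent matrix $\xi(0)$. Since $Y\otimes M_1\cong Y/yY$, we have $Y\otimes M_1\cong\bigoplus_rM_{\lambda_r}$. For $r\geq1$ put $S_r=\{k\mid n_k\geq r\}$ and $\mu_r=|S_r|$.

Lift cyclic vectors of the $r$ largest Jordan blocks to $U$. Over $\C((y))$ they generate a $\xi$-invariant subspace of dimension at least $\lambda_1+\dots+\lambda_r$. Any invariant subspace with $r$ generators has dimension at most $\sum_k\min(n_k,r)=\mu_1+\dots+\mu_r$. So the partition $\mu$ dominates $\lambda$, and
\begin{equation}\label{chain}
|\dim^0(Y)|\leq\sum_r\Big|\sum_{k\in S_r}\eta^k\Big|\leq\sum_r[\mu_r]\leq\sum_r[\lambda_r]=m_h(Y\otimes M_1)\,.
\end{equation}
The second inequality holds because, among all sets of $\mu_r$ roots of unity, the projection of the sum onto a given direction is largest for the roots nearest to that direction. These form an interval. The third is Karamata's inequality for the strictly concave function $[\,\cdot\,]$ on $[0,h]$. So equality in \eqref{chain} implies that every $S_r$ is an interval and that $\lambda=\mu$.

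In that case let $u\in U$ lift a cyclic vector of the largest block. The polynomial $p_{S_1}$ annihilates $U$ and has degree $\mu_1=\lambda_1$. Hence $u$ generates a copy of the Gorenstein ring $R_1=\C[[x,y]]/(p_{S_1})$, and $U/R_1u$ is free over $\C[[y]]$. The quotient is thus maximal Cohen-Macaulay over $R_1$, so $R_1u$ splits off. The quotient has invariants $\lambda_2,\lambda_3,\dots$ and $S_2,S_3,\dots$, and induction gives $Y\cong\bigoplus_rP_{S_r}$.
\end{proof}

\begin{proposition}\label{saturate}
Let $X$ be an indecomposable object of a rational subcategory of $\MF(W)$. Then $|\dim^0(X)|=\FP(X)$ iff $X\in\cP_W$.
\end{proposition}

\begin{proof}
For an interval $S$ we have $P_S\otimes M_1\cong M_{|S|}$. So $\cP_h$ has a single orbit, and $\FP(P_S)=[\,|S|\,]=|\dim^0(P_S)|$. By \eqref{monoid} we also have $\FP(J^\vee\otimes J)=\gamma$.

Put $m'(M)=m_h(J^\vee\otimes M)$. For $P\in\cP_h$, equation \eqref{mass} gives
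\[
m'(J\otimes P\otimes J^\vee\otimes M)=\gamma\,\FP(P)\,m'(M)\,.
\]
Take for $P$ the sum of all indecomposables of $\cP_h$. Then $N_{J\otimes P\otimes J^\vee}$ has positive entries, because each $M_i$ is a summand of $J\otimes J^\vee\otimes M_i$. Both $m'$ and $m_W$ are positive left eigenvectors of this matrix, so they are proportional. It follows that $\FP(J\otimes P\otimes J^\vee)=\gamma\FP(P)$ for all $P\in\cP_h$. We also see that $\cP_W$ has a single orbit.

Now let $Y=J^\vee\otimes X\otimes J$. Then $|\dim^0(Y)|=\gamma\,|\dim^0(X)|$, while
\[
m_h(Y\otimes M_1)=m'(X\otimes J\otimes M_1)=\FP(X)\,m'(J\otimes M_1)=\gamma\,\FP(X)\,.
\]
Lemma~\ref{bound} shows that $|\dim^0(X)|\leq\FP(X)$, and that equality implies $Y\in\cP_h$. In that case $X\in\cP_W$, as $X$ is a summand of $J\otimes Y\otimes J^\vee$.

Conversely, for an interval $S$ the defect $J\otimes P_S\otimes J^\vee$ has $|\dim^0|=\FP=\gamma\,[\,|S|\,]$. Each of its indecomposable summands satisfies the inequality just proved, so each satisfies it with equality.
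\end{proof}

\subsection{Proof of theorem~\ref{main}}

(i) Let $\cS$ be rational, and take $\sigma$ as in proposition~\ref{galois}. The conjugate $\cS^{\sigma^{-1}}$ has the same fusion rules as $\cS$. Its indecomposables satisfy $\dim^0_l\cdot\dim^0_r=\FP^2$. By proposition~\ref{saturate} it is contained in $\cP_W$, and so $\cS\subset\cP_W^\sigma$.

(ii) It suffices to treat $\tau=\mathrm{id}$. All conjugates of $\cP_W$ have the same number of indecomposables, so an inclusion between two of them is an equality. In particular, by (i) they are precisely the maximal rational subcategories.

If $\sigma(\eta)=\eta^{\pm1}$, then $|\dim^0(X^\sigma)|=|\dim^0(X)|$ by lemma~\ref{traces}(iii). Proposition~\ref{saturate} gives $\cP_W^\sigma=\cP_W$.

Conversely, suppose that $\cP^\sigma_W=\cP_W$. For each indecomposable $X\in\cP_W$ we have
\[
\sigma(\FP(X)^2)=|\dim^0(X^\sigma)|^2=\FP(X)^2\,,
\]
and thus $N_X\sigma(v)=\pm\FP(X)\sigma(v)$. Let $v'$ be the vector of absolute values of the entries of $\sigma(v)$. Then $N_Xv'\geq\FP(X)v'$ entrywise, and pairing with $v$ shows that equality holds. So $Ev'=v'$, and $v'$ is proportional to $v$ because there is only one orbit. The entries of $v$ at a leaf of $\Gamma$ and at its neighbour have ratio $2\cos(\pi/h)$. Hence $\sigma(2\cos(\pi/h))=\pm2\cos(\pi/h)$, and squaring gives $\sigma(\eta+\eta^{-1})=\eta+\eta^{-1}$.

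(iii) By lemma~\ref{examples} and (i), the functor $\cF:\cC\to\MF(W)$ takes values in some $\cS=\cP_W^\sigma$. Replace $\cS$ by the equivalent category which has the objects of $\cS_0$ and morphisms of all degrees. Only finitely many degrees occur, and none is negative by proposition~\ref{lifting}. So taking the component of degree zero is a monoidal functor $\cS\to\cS_0$. Let $\cF_0$ be its composite with $\cF$.

Since $\cC$ is semisimple, we may assume that $\cF$ and $\cF_0$ have the same underlying functor, and that their monoidal structures $\phi$ and $\phi_0$ agree in degree zero. If $\phi\neq\phi_0$, write $\phi=\phi_0(1+j+\dots)$, where $j$ is the term of lowest positive degree. Associativity in that degree says that $j$ is a $2$-cocycle for $\cF_0$, viewed as a functor to $\cS$. By lemma~\ref{DY} we have $j=\partial\theta$ with $\theta$ of the same degree. Conjugating $\phi$ by $1\pm\theta$ removes $j$. After finitely many steps we reach $\phi_0$, so $\cF\cong\cF_0$.

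The target $\cS_0$ is a fusion category by corollary~\ref{fusion}. The last claim follows because there are only finitely many isomorphism classes of tensor functors between two given fusion categories \cite[thm.~2.31]{ENO}. \qed

\subsection{Comparison with conformal field theory results}

Let $W=x^h$, and let $\sigma(\eta)=\eta^m$. The indecomposables of $\cP_h^\sigma$ are the $P_S$ with $S=\{ma,m(a+1),\dots,m(a+l)\}$. By \cite{DRR,RW}, the R-charge zero part of $\cP_h$ is the Neveu-Schwarz category of the $\mathcal N=2$ minimal model. Theorem~\ref{main} is the converse of that equivalence: every finite symmetry of the Landau-Ginzburg model acts through a Galois conjugate of this category. There is a unique maximal finite symmetry precisely for $h\in\{3,4,6\}$.

The theorem also determines the action on bulk fields. The formula of \cite[sec.~3.3]{CR2} was computed for the defects $P_S$. We now know that it covers every indecomposable defect $X$ in every finite symmetry:
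\[
\mathcal D_l(X)(x^i)=\sum_{j=0}^l\eta^{m(i+1)(a+j)}\,x^i\,.
\]
For $m=1$ this is $\mathrm e^{\pi\mathrm i(2a+l)/h}$ times the action of the corresponding conformal defect \cite[sec.~3.4]{CR2}.

\begin{corollary}
The pivotal structure on the R-charge zero part of $\cP_h$ which comes from conformal field theory is not the restriction of any pivotal structure on $\MF(x^h)$.
\end{corollary}

\begin{proof}
It gives $P_{\{1\}}$ the quantum dimension $1$. By proposition~\ref{pivotal}, every pivotal structure on $\MF(x^h)$ gives $\dim^0(P_{\{1\}})=\eta$.
\end{proof}

\begin{remark}
The condition on quantum dimensions in the definition of a rational subcategory cannot be dropped. Together with $I$, the factorised defects $F_{i,j}$ of \cite{CR2} span a subcategory which has all the other properties, and they lie in no $\cP_h^\sigma$. Part (iii) of the theorem needs no such condition.
\end{remark}

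\section{Discussion}\label{sec6}

We have classified the fusion categories of defects in all ADE Landau-Ginzburg models with $h\geq3$. The R-symmetry, the restriction to consecutive index sets and the parameter of the quantum group all follow from finiteness, up to the action of the Galois group. In types $D$ and $E$ the maximal categories are described through the monoids \eqref{monoid}, as predicted by conformal field theory \cite[sec.~3]{CRR}. We have not constructed an equivalence with the defect categories of the non-diagonal superconformal models.

The first step of the argument is more general. Let $W$ be any quasi-homogeneous potential with an isolated singularity, and let $\cF$ be a monoidal functor from a fusion category to $\MF(W)$. The classes $a_{\cF(X)}$ form a $1$-cocycle, so lemma~\ref{DY} shows that every $\cF(X)$ admits a grading. The later steps use that there are finitely many indecomposable boundary conditions. A classification beyond simple singularities would need a substitute for the preprojective algebra, and we leave this open.

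\appendix

\section{Appendix}

\subsection{Proof of lemma~\ref{DY}}\label{appDY}

We follow the diagrammatic argument of Kitaev and Bartlett, see \cite[sec.~6]{Ba}, and suppress $\cF$ from the notation. For each simple $Y\in\cC$ choose an isomorphism $Y\cong Y^{\vee\vee}$. This defines maps $\tev_Y,\tcoev_Y$ and non-zero numbers $\dim_l(Y)=\ev_Y\tcoev_Y$ and $\dim_r(Y)=\tev_Y\coev_Y$. The sum $D=\sum_Y\dim_l(Y)\dim_r(Y)$ is non-zero \cite[thm.~2.3]{ENO}.

Put $\ptr_Y(f)=(1\otimes\tev_Y)(f\otimes1)(1\otimes\coev_Y)$. For a family $\theta_Z\in\End(U\otimes Z)$ which is natural in $Z\in\cC$, we claim that
\begin{equation}\label{slide}
\sum_Y\dim_l(Y)\ptr_Y(\theta_{X\otimes Y})=\sum_Z\dim_l(Z)\ptr_Z(\theta_Z)\otimes1_X\,,
\end{equation}
where both sums run over simple objects.

Choose dual bases $\pi_\alpha:X\otimes Y\to Z$ and $\iota_\alpha:Z\to X\otimes Y$. Define $\pi'_\alpha:Z^\vee\otimes X\to Y^\vee$ and $\iota'_\alpha:Y^\vee\to Z^\vee\otimes X$ by
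\begin{align*}
(\pi_\alpha\otimes1)(1\otimes\coev_Y)&=(1\otimes\pi'_\alpha)(\coev_Z\otimes1)\,,\\
(1\otimes\tev_Y)(\iota_\alpha\otimes1)&=(\tev_Z\otimes1)(1\otimes\iota'_\alpha)\,.
\end{align*}
By naturality,
\[
\ptr_Y(\theta_{X\otimes Y})=\sum_{Z,\alpha}(1\otimes\tev_Z\otimes1)(\theta_Z\otimes\iota'_\alpha\pi'_\alpha)(1\otimes\coev_Z\otimes1)\,.
\]
The Zorro moves give $\ev_Y(\pi'_\alpha\otimes1)=\ev_Z(1\otimes\pi_\alpha)$ and $(\iota'_\beta\otimes1)\tcoev_Y=(1\otimes\iota_\beta)\tcoev_Z$. Hence $\pi'_\alpha\iota'_\beta=\delta_{\alpha\beta}\dim_l(Z)/\dim_l(Y)$. The $\iota'_\alpha$ form a basis of $\Hom(Y^\vee,Z^\vee\otimes X)$, so
\[
\sum_{Y,\alpha}\dim_l(Y)\,\iota'_\alpha\pi'_\alpha=\dim_l(Z)\,1_{Z^\vee\otimes X}\,.
\]
This proves \eqref{slide}.

For an $n$-cochain $f$ define
\[
(kf)_{X_1,\dots,X_{n-1}}=D^{-1}\sum_Y\dim_l(Y)\ptr_Y(f_{X_1,\dots,X_{n-1},Y})\,.
\]
Applying \eqref{slide} to the term $f_{X_1,\dots,X_n\otimes Y}$ of $\partial f$ gives $k\partial f=\partial kf+(-1)^{n+1}f$. So cocycles are coboundaries. The operator $k$ is built from morphisms of $\cC$, and therefore preserves degrees. \qed

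\subsection{The monoid in type $D$}\label{appD}

Let $h=2b$, $V_h=u^h+v^2$ and $W=x^b+xy^2$. The defect $J$ of \cite[sec.~2.3]{CRR} has
\[
d_1=\begin{pmatrix}x-u^2&v+yu\\ v-yu&\frac{x^b-u^{2b}}{x-u^2}+y^2\end{pmatrix},
\]
and $d_0$ is the adjugate matrix. Substituting $(u,v)\mapsto(-u,-v)$ conjugates $d_1$ by $\operatorname{diag}(1,-1)$. So $J\otimes I_g\cong J$, where $I_g$ is the unit twisted by this substitution. Under Kn\"orrer periodicity $I_g$ becomes $TP_{\{b\}}=P_{\{1-b,\dots,b-1\}}$. Since $J^\vee\otimes J$ contains $I$ as a summand, it contains $I\oplus I_g$.

For a non-zero defect $Y$ of $u^h$, the space $\Hom(M_1,Y\otimes M_1)$ is non-zero. It therefore suffices to show that
\[
\Hom(M_1,J^\vee\otimes J\otimes M_1)\cong\End(J\otimes M_1)
\]
has dimension two. Up to shift, $J\otimes M_1$ is obtained from $J$ by putting $u=0$ and $v=\pm\mathrm iz$. The cokernel of its $d_1$ is a reflexive module of rank one on the normal surface $W+z^2=0$. The stable endomorphism ring of such a module is the quotient of the coordinate ring by the trace ideal, which is generated by the entries of $d_0$. This quotient is $\C[x,y,z]/(x,z,x^{b-1}+y^2)=\C[y]/(y^2)$. \qed

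\subsection{Proof of proposition~\ref{lifting}}\label{applift}

By duality we may assume that $X=I$. We work in $\MF(W+z^2)$, and write $\Hom^*$ for morphisms of both parities.

\textsl{Reformulation.} For a graded defect $Z$ put $\mathcal H(Z)=\Hom(G,Z\otimes G)$. Let $F$ be the external product of $G$ with its dual, graded and shifted so that adjunction gives $\Hom(F,Z)\cong\mathcal H(Z)$ in degree zero. The stabilised residue field is a summand of a sum of copies of $F$. So $F$ split-generates the defect category \cite{Dy}.

Choose an odd automorphism $\vartheta$ of $G$ of degree zero. In particular $TF\cong F$. By the K\"unneth formula, $\Lambda=\End(F)$ is free over the enveloping algebra $\Pi^{\mathrm e}$, with basis $1$ and $\vartheta\otimes\vartheta^{-1}$. The $\Lambda$-linear maps $\mathcal H(I)=\Pi\to\mathcal H(Y)$ are thus the natural transformations $\alpha:\mathrm{id}\to\Phi(Y)$ which also commute with $\vartheta$.

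For $\alpha$ of degree zero the last condition is automatic. To see this, apply $\alpha$ to the first two terms of \eqref{AR}, and complete to a morphism of triangles by a map $\alpha':M_i\to Y\otimes M_i$ of degree zero. Then $\alpha'-\alpha_{M_i}$ factors through $\omega_i$ by a map of degree $2-h<0$. Such a map is zero by proposition~\ref{pure}. So $\alpha$ commutes with the odd morphism $\omega_i$.

Write $\omega_i=\vartheta\omega_i'$ with $\omega'_i:M_i\to M_{\nu(i)}$ even and non-zero. Then $((1\otimes\vartheta)\alpha-\alpha\vartheta)\,\omega'_i=0$. The bracket has degree zero, so its restriction to $M_{\nu(i)}$ is either zero or a split monomorphism. Hence it is zero.

\textsl{A resolution of the unit.} Let $L_\bullet\to\Pi$ be a minimal graded projective resolution over $\Lambda$. It restricts to a minimal resolution over $\Pi^{\mathrm e}$, so the generators of $L_p$ lie in the degrees of $\operatorname{Tor}^\Pi_p(\Pi_0,\Pi_0)$. Since $\Pi$ is quadratic and has top degree $h-2$, these degrees are at most $g_p$, where
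\[
g_0=0\,,\qquad g_1=1\,,\qquad g_p=2+(p-2)h\quad\text{for }p\geq2\,.
\]
Realise $L_p$ as $\mathcal H(F_p)$, with $F_p$ a summand of a sum of objects $F\{s\}$, $s\leq g_p$. Morphisms out of $F_p$ are the same as $\Lambda$-linear maps out of $L_p$. Starting from $Z_0=I$ we obtain triangles
\[
Z_{p+1}\longrightarrow F_p\longrightarrow Z_p\stackrel{\epsilon_p}{\longrightarrow}TZ_{p+1}
\]
with maps of degrees $0,0,h$, in which $\mathcal H(Z_p)$ is the $p$-th syzygy of $\Pi$. Each $\epsilon_p$ vanishes on all morphisms from $F$ and $TF$. As $Z_p$ lies in the thick subcategory generated by $F$, a sufficiently long composite $\cdots\epsilon_{p+1}\epsilon_p$ is zero. This is the ghost lemma \cite{Ch}.

We claim that
\begin{equation}\label{vanish}
\Hom^*(Z_p,Y)_m=0\qquad\text{whenever }m+g_p<0\,.
\end{equation}
By proposition~\ref{pure}, $\Hom^*(F,Y)$ has no negative degrees. So a morphism as in \eqref{vanish} vanishes on $F_p$, and it factors through $\epsilon_p$ by a morphism of degree $m-h$. We have $m-h+g_{p+1}<0$, so the argument can be repeated indefinitely. The ghost lemma then proves \eqref{vanish}. The case $p=0$ is the statement about negative degrees.

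\textsl{Bijectivity.} Let $f:I\to Y$ have degree zero and $\mathcal H(f)=0$. Then $f$ factors through $\epsilon_0$ by an element of $\Hom^*(Z_1,Y)_{-h}$, which is zero by \eqref{vanish}.

Conversely, let $\alpha:\Pi\to\mathcal H(Y)$ be $\Lambda$-linear of degree zero. The composite $L_0\to\Pi\to\mathcal H(Y)$ is induced by a morphism $u:F_0\to Y$. The restriction of $u$ to $Z_1$ vanishes on $F_1$, so it factors through $\epsilon_1$ by an element of $\Hom^*(Z_2,Y)_{-h}$. This is zero by \eqref{vanish}, because $h>2$. Hence $u$ factors through a morphism $f:I\to Y$ of degree zero, and $\mathcal H(f)=\alpha$. \qed

\subsection{Two facts about graphs}

The first fact underlies the classification in \cite{EO}, and the second is a standard step in the classification of finite Coxeter groups.

\begin{lemma}\label{dynkin}
Suppose that a connected ADE diagram with Coxeter number $n\geq3$ has an eigenvector without zero entries, with eigenvalue $\kappa$. Then $\kappa^2$ is a Galois conjugate of $4\cos^2(\pi/n)$.
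\end{lemma}

\begin{proof}
We have $\kappa=2\cos(\pi m/n)$ for an exponent $m$, and it suffices to show that $m$ is coprime to $n$. Number the vertices of the longest arm $1,\dots,q$, from the leaf up to and including the branch vertex. In type $A$ take the whole diagram. The $j$-th entry of the eigenvector is proportional to $\sin(\pi mj/n)$, so it would vanish at $j=k=n/\gcd(m,n)$. It remains to see that $k\leq q$ whenever $\gcd(m,n)>1$.

In type $A$ we have $k\leq n/2\leq n-1=q$. In type $D$ we have $q=n/2-1$ with $n\geq6$. Here either $m=n/2$ and $k=2$, or $m$ is odd and $k\leq n/3$. For $E_6$ the exponents in question are $4$ and $8$, and $k=q=3$. For $E_7$ only $m=9$ occurs, and $k=2$. For $E_8$ there are none.
\end{proof}

\begin{lemma}\label{heavy}
Let $B$ be a symmetric matrix of norm less than $2$ whose graph is connected. Suppose that each entry is $0$, $1$ or at least $\sqrt2$. Then at most one edge or loop has weight greater than $1$.
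\end{lemma}

\begin{proof}
There is no non-zero vector $x\geq0$ with $Bx\geq2x$. The indicator vector of a cycle would be such a vector, so apart from loops the graph is a tree. Suppose that two edges or loops have weight at least $\sqrt2$, and take the shortest path joining them. Let $x$ be $1$ on this path. Let it be $1/\sqrt2$ at the far end of each of the two that is not a loop, and $0$ elsewhere. Then $Bx\geq2x$, a contradiction.
\end{proof}

\end{document}
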